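# Exact Phase Boundary of a Coupled Driven System with Vacancies: Coexistence of a Hill and a Vapour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the light-heavy-vacancy (LHV) model when one particle species applies an aligned bias to the landscape and the other a reverse bias. The existing phase diagram was obtained by matching the mean field velocities of two domains. It contains a phase with a macroscopic hill (FPPS) and a phase with a plateau (VIPS), and it predicts order however weak the aligned bias is. We solve the full mean field problem in the weakly asymmetric limit, where it becomes exact. A non-uniform steady state exists, for some system size, if and only if one explicit integral is less than one. The resulting boundary depends on the particle drive and lies strictly inside the region earlier assigned to FPPS. The earlier line is recovered as a limiting case. The hill coexists with a vapour of the ordering species, and we determine the vapour density and the width and slope of the hill. There is no VIPS steady state. At finite bias we also exclude VIPS among the mirror symmetric states of lattice mean field theory. For fast enough particles we show that the stationary measure of the weakly asymmetric model is homogeneous throughout the VIPS region.

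## I. Introduction

Particles that slide on a fluctuating landscape and also deform it can phase separate in one dimension [1,2]. In the light-heavy (LH) model [3], heavy ($H$) particles slide down and light ($L$) particles climb up. A species applies an aligned bias if it pushes the landscape in its own preferred direction, and a reverse bias otherwise. The LH model orders when the aligned bias is the stronger one.

Khamrai and Chatterjee [4] added vacancies and reported two new phases: finite current with partial phase separation (FPPS) and vacancy induced phase separation (VIPS). From simulations and a mean field balance of velocities, they concluded that any aligned bias produces order. Their later work on coarsening [5] uses the same phase diagram. A balance of velocities, however, does not tell us whether a stationary interface can join the two domains. We solve that problem here.

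We mainly use the scaled model, whose biases are of order $1/N$ on a ring of $N$ sites. The hydrodynamics of the scaled LH model, without vacancies, was developed in [6–8]. Solving hydrodynamic equations to obtain an exact phase diagram is an established method for the ABC model [9,10] and for active lattice gases [11]. Triangular droplets on a flat interface are known from nonequilibrium wetting [12,13]. There the confining potential is prescribed, while here two conserved species create it.

We find that the interface imposes a condition which fixes the composition of the flat domain. This gives a necessary and sufficient criterion for an ordered steady state, corrects the description of FPPS, and excludes VIPS.

Sec. II defines the model and Sec. III recalls the known phases. In Sec. IV we derive the exact phase diagram. Sec. V deals with VIPS, and Sec. VI contains conclusions and the limits of our results.

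## II. Model description

Each site of the ring holds an $H$, an $L$ or a vacancy. Each bond has a slope $\tau_{j+1/2}=h_{j+1}-h_j=\pm1$, and the slopes sum to zero. Order the occupants by weight as $H>\text{vacancy}>L$. Unlike neighbours exchange at rate $\kappa(\frac12+a)$ if the heavier one moves down, and at rate $\kappa(\frac12-a)$ otherwise. Here $a>0$, and $\kappa$ is a relative time scale as in [14]. Ref. [4] has $\kappa=1$.

Let $H_j,L_j$ be the occupation numbers and $f_j=b'L_j-bH_j$, with $|b|,|b'|\le\frac12$. A local valley at $j$ becomes a hill at rate $\frac12+f_j$, and the reverse move has rate $\frac12-f_j$. The $H$ current and the drift of the height are

$$J^H_{j+1/2}=\kappa\left[(\tfrac12-a\tau_{j+1/2})H_j(1-H_{j+1})-(\tfrac12+a\tau_{j+1/2})H_{j+1}(1-H_j)\right],\tag{1}$$

$$V_j=\tfrac12(\tau_{j+1/2}-\tau_{j-1/2})+f_j\,(1-\tau_{j-1/2}\tau_{j+1/2}).\tag{2}$$

The $L$ current follows from Eq. (1) by $H\to L$, $a\to-a$. Lattice mean field theory replaces $H_j,L_j,\tau_{j+1/2}$ by their averages $P_j,Q_j,m_{j+1/2}$.

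We take $b'>0>b$ throughout. The quadrant $b>0>b'$ follows by $H\leftrightarrow L$, $h\to-h$, $b\leftrightarrow b'$. The mean densities $\rho_H$, $\rho_L$ and $1-\rho_H-\rho_L$ are all positive. Define

$$\nu=b'/a,\qquad \gamma=-b/a,\qquad \ell=4aN .$$

The scaled model is the limit $N\to\infty$ at fixed $\nu,\gamma,\ell$. Put $x=4aj$ and $y=4ah$, and measure time in units of $1/(8a^2)$. On a ring of length $\ell$, with $m=y_x$, Eqs. (1) and (2) give

$$\begin{aligned}P_t&=\kappa\,\partial_x\left[P_x+P(1-P)m\right],\\ Q_t&=\kappa\,\partial_x\left[Q_x-Q(1-Q)m\right],\\ y_t&=y_{xx}+\tfrac12(1-m^2)(\nu Q+\gamma P).\end{aligned}\tag{3}$$

Factorization is exact in this limit for the standard reason. Over diffusive times, the biases change the path measure of symmetric stirring by a factor $e^{O(N)}$. The superexponential replacement estimate [15,16] therefore applies. The coarse grained fields have subsequential limits, and each limit is a bounded weak solution of Eq. (3).

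A *steady state* is a solution with $P,Q,m$ independent of time. Its landscape rises at a constant speed, which we write as $y_t=v/2$.

## III. Overview of known phases in LHV model

Let $\chi_H=\rho_H(1-\rho_H)$ and $\chi_L=\rho_L(1-\rho_L)$, and define

$$R=-\frac b{b'}=\frac\gamma\nu,\qquad R_0=\frac{1-\rho_L}{\rho_H},\qquad R_s=\frac{\chi_L}{\chi_H}.\tag{4}$$

Since $\rho_L<1-\rho_H$, we have $R_s<R_0$.

**FPPS.** Ref. [4] finds this phase for $R<R_0$. All $L$ particles sit on a hill of width $\rho_LN$, with squared slope $1-R/R_0$. The rest of the ring is flat and holds the $H$ particles and vacancies.

**VIPS.** Ref. [4] finds this phase for every $R>R_0$. A plateau of height $\sim\sqrt N$ carries the $L$ particles and some $H$ particles. It coexists with a mixture of $H$ particles and vacancies.

**Uniform state.** Let $S=\gamma\chi_H-\nu\chi_L$. Perturbations $e^{ikx+\sigma t}$ of the uniform solution of Eq. (3) obey $\sigma=-\kappa k^2$ or

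$$(\sigma+\kappa k^2)(\sigma+k^2)=-\tfrac12\kappa Sk^2 .\tag{5}$$

This is the diffusive version of the three normal modes found in [5]. The uniform state is linearly stable on every ring if $R\ge R_s$, and unstable on large rings if $R<R_s$. Thus $R_s$ is the spinodal.

## IV. Phase diagram for scaled LHV model

The phase diagram is governed by the function

$$I(p,q)=(\nu q+\gamma p)\int_0^\infty\frac{(1-p+pe^{-y})^{\gamma}}{(1-q+qe^{y})^{\nu}}\,dy .\tag{6}$$

**Result 1.** The following holds for every $\kappa>0$.

(i) If $I(\rho_H,\rho_L)\ge1$, the uniform state is the only steady state, for every $\ell$.

(ii) If $I(\rho_H,\rho_L)<1$, a steady state with one hill exists for all large $\ell$. As $\ell\to\infty$, the hill consists of pure $L$, covers a fraction $\phi$ of the ring, and has slopes $\pm m_*$. The rest is flat, with $L$ density $q_*$ and $H$ density $(1-q_*)/R_0$. Here $q_*$ is the unique root in $(0,1)$ of the first equation below:

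$$I\!\left(\frac{1-q_*}{R_0},\,q_*\right)=1,\qquad \phi=\frac{\rho_L-q_*}{1-q_*},\qquad m_*^2=(1-q_*)\left(1-\frac R{R_0}\right).\tag{7}$$

(iii) At fixed $\nu,\gamma,\rho_H,\rho_L$, every sequence of steady states whose height range diverges has these same limiting densities, slopes and total hill fraction.

**Result 2.** At fixed densities, $I(\rho_H,\rho_L)<1$ is equivalent to $R<R_c(\nu)$, where

$$R_s<R_c(\nu)<R_0,\qquad \lim_{\nu\to0}R_c=R_0,\qquad\lim_{\nu\to\infty}R_c=R_s .\tag{8}$$

We prove Result 1(i) and Result 2 in this section. Parts (ii) and (iii) are proved in Appendix A.

### A. Reduction to a quadrature

In a steady state, $P_x+P(1-P)m$ is a constant. If $P$ touched 0 or 1, this constant would vanish and $P$ would be identically 0 or 1, which is excluded. Dividing by $P(1-P)$ and integrating around the ring shows that the constant is zero. The same holds for $Q$.

The densities are therefore Fermi functions of the height. If $(p,q)$ are their values at $y=0$, then

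$$P(y)=\frac{pe^{-y}}{1-p+pe^{-y}},\qquad Q(y)=\frac{qe^{y}}{1-q+qe^{y}} .\tag{9}$$

In particular, $K=PQ/[(1-P)(1-Q)]$ is the same everywhere. The vacancy density equals $(1-K)(1-P)(1-Q)$, so $0<K<1$.

With $F(y)=\nu Q+\gamma P$, the landscape obeys

$$2y_{xx}=v-(1-y_x^2)F(y).\tag{10}$$

Using $(1-P)/Q=1/[Q+K(1-Q)]$, we find

$$F'(y)=Q(1-Q)\left[\nu-\frac{\gamma K}{[Q+K(1-Q)]^2}\right].$$

The bracket is strictly increasing in $y$. So $F'$ changes sign at most once, from negative to positive. Also $F(\infty)=\nu$. This gives the following property.

**(F)** If $y_1<y_2$ and $F(y_1)\le F(y_2)$, then $F$ is strictly increasing on $[y_2,\infty)$, and $F<\nu$ on $[y_1,\infty)$.

Let $F_0=F(0)$ and $W(y)=\exp(-\int_0^yF)$. By Eq. (9), $W$ is the integrand in Eq. (6). Since $\int_y^\infty FW=W(y)$,

$$I(p,q)-1=\int_0^\infty(F_0-F)W\,dy,\qquad I(P(y),Q(y))=\frac{F(y)}{W(y)}\int_y^\infty W .\tag{11}$$

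If $F'(0)\ge0$, then $F>F_0$ for all $y>0$. If $F_0\ge\nu$, then $F<F_0$ for all $y>0$. Hence

$$F'(0)\ge0\ \Rightarrow\ I<1,\qquad\qquad F_0\ge\nu\ \Rightarrow\ I>1 .\tag{12}$$

For $y\ge0$, the quantity $1-q+qe^y$ lies between $\max(1,qe^y)$ and twice that value. Therefore

$$2^{-\nu}(1-p)^\gamma\;\le\;\frac{I(p,q)}{F_0\,[\,\nu^{-1}+\ln(1/q)\,]}\;\le\;1 .\tag{13}$$

A non-uniform solution of Eq. (10) oscillates between a minimum $y_-$ and a maximum $y_+$, and is monotone in between. At a turning point $y_{xx}\ne0$, since otherwise the solution would be constant. Thus

$$F(y_-)<v<F(y_+).\tag{14}$$

As a function of $y$, the variable $u=1-y_x^2$ satisfies the linear equation $u'=Fu-v$, with $u(y_+)=1$. Its solution is

$$u(y)W(y)=W(y_+)+v\int_y^{y_+}W .\tag{15}$$

### B. Uniqueness of the coexisting vapour

Adding or removing pure $L$ moves the densities along a *tie line*

$$p=c\epsilon,\qquad q=1-\epsilon,\qquad 0<\epsilon<1,$$

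with fixed $c\in(0,1)$. The mean densities lie on the line $c=1/R_0$.

**Lemma.** If $\gamma c\ge\nu$, then $I>1$ on the whole tie line. If $\gamma c<\nu$, there is an $\epsilon_*(c)\in(0,1)$ such that $I<1$ for $\epsilon<\epsilon_*$ and $I>1$ for $\epsilon>\epsilon_*$. Moreover, $\partial_\epsilon I>0$ at $\epsilon_*$.

*Proof.* We have $F_0=\nu-(\nu-\gamma c)\epsilon$, so the first claim follows from Eq. (12).

Let $\gamma c<\nu$. For small $\epsilon$, $F'(0)=\epsilon[\nu q-\gamma c(1-p)]$ is positive, so $I<1$. As $\epsilon\to1$, Eq. (13) gives $I\to\infty$. It remains to show that $\partial_\epsilon I>0$ whenever $I=1$.

At such a point, $\langle\,\cdot\,\rangle=F_0\int_0^\infty(\,\cdot\,)W\,dy$ is a probability average. Put $s=1-e^{-y}$ and $\delta=(1-p-q)/(1-p)$, and define

$$\xi=\frac{1-Q}{\epsilon}=\frac{1-s}{1-\epsilon s},\qquad \zeta=\frac{p-P}{p}=\frac{(1-p)s}{1-ps}.$$

Direct substitution gives

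$$1-\xi=\frac{qs}{1-\epsilon s}=\zeta\,(1-\delta\xi),\qquad F-F_0=\epsilon\,[\nu(1-\xi)-\gamma c\,\zeta].$$

By Eq. (11), the condition $I=1$ reads

$$\nu\langle1-\xi\rangle=\gamma c\,\langle\zeta\rangle .\tag{16}$$

From $W=e^{-\nu y}(1-\epsilon s)^{-\nu}(1-c\epsilon s)^\gamma$ we get

$$\partial_\epsilon\ln W=\frac{\nu(1-\xi)}q-\frac{\gamma c\,\zeta}{1-p}.$$

Using Eq. (16) and $1/q-1/(1-p)=\delta/q$, we obtain

$$\partial_\epsilon I=-\frac{\nu-\gamma c}{F_0}+\frac{\nu\delta}{q}\langle1-\xi\rangle .\tag{17}$$

We bound the two terms separately.

Both $\zeta$ and $1-\delta\xi$ increase with $y$, so their covariance is non-negative. Thus $\langle1-\xi\rangle\ge\langle\zeta\rangle(1-\delta\langle\xi\rangle)$. With Eq. (16) this gives

$$\nu-\gamma c\le\nu\delta\,\langle\xi\rangle .\tag{18}$$

For the second term, let $U(y)=F_0W(y)^{-1}\int_y^\infty W$. Then $U(0)=1$ and $U'=FU-F_0$. Since $q/Q=q+\epsilon e^{-y}$,

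$$\frac{d}{dy}\left[\Big(U-\frac qQ\Big)W\right]=W\left[\epsilon e^{-y}+\gamma q\frac PQ-\gamma p\right].$$

The bracket on the right starts at $\epsilon>0$ and strictly decreases. So $(U-q/Q)W$ first rises and then falls. It vanishes at $y=0$ and at $y=\infty$, and hence $QU>q$ for all $y>0$.

Now integrate by parts, using $(UW)'=-F_0W$ and $\xi'=-Q\xi$:

$$F_0\langle1-\xi\rangle=\langle\xi QU\rangle>q\langle\xi\rangle .\tag{19}$$

Substituting Eqs. (18) and (19) into Eq. (17) gives $\partial_\epsilon I>0$. ∎

### C. No ordered steady state for $I\ge1$

Consider any non-uniform steady state. We first show that $I<1$ at its *local* densities everywhere on the ring.

At a height where $F(y)>v$, Eq. (14) and property (F) show that $F$ increases beyond $y$. Then Eq. (11) gives $I<1$.

At a height where $F(y)\le v$, we use that $F>v$ on $[y_+,\infty)$. This gives $W(y_+)=\int_{y_+}^\infty FW>v\int_{y_+}^\infty W$. By Eqs. (11) and (15),

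$$I(P(y),Q(y))\le\frac{v}{W(y)}\int_y^\infty W<u(y)\le1 .$$

We now pass to the *mean* densities. In terms of the local variable $\epsilon=1-Q$, constancy of $K$ means

$$P=\epsilon\,c(\epsilon),\qquad c(\epsilon)=\frac K{1-(1-K)\epsilon}.$$

The function $c(\epsilon)$ is increasing and $\epsilon\,c(\epsilon)$ is convex. The ratio $\rho_H/(1-\rho_L)=1/R_0$ is an $\epsilon$-weighted average of $c$ over the ring. It therefore equals $c(\epsilon_1)$ for some value $\epsilon_1$ attained on the ring.

Jensen's inequality gives $\rho_H\ge(1-\rho_L)\,c(1-\rho_L)$, so $\epsilon_1\ge1-\rho_L$. The point $\epsilon_1$ lies on the same tie line as the mean densities, and it has $I<1$. By the Lemma,

$$1-\rho_L\le\epsilon_1<\epsilon_*(1/R_0).\tag{20}$$

Hence $I(\rho_H,\rho_L)<1$, which proves Result 1(i).

### D. Location of the boundary

Set $(p,q)=(\rho_H,\rho_L)$. By Eq. (12), $I<1$ for $R\le R_s$ and $I>1$ for $R\ge R_0$.

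Suppose $I=1$. Then $F'(0)<0$, and $F_0-F$ changes sign once on $y>0$, from positive to negative. Its integral against $W$ over $(0,\infty)$ vanishes. Therefore

$$(1-U)W=\int_0^y(F_0-F)W>0\qquad(y>0).\tag{21}$$

Differentiating Eq. (6) and exchanging the order of integration gives

$$\partial_\gamma I=\int_0^\infty(p-PU)\,W\,dy>0,$$

because $P<p$ and $U<1$. So at fixed $\nu$ there is exactly one crossing $R_c$, and it lies in $(R_s,R_0)$.

As $\nu\to0$ at fixed $R$, Eq. (13) gives $I\to\rho_L+R\rho_H$. This is less than 1 exactly when $R<R_0$. As $\nu\to\infty$, rescaling $y\to y/\nu$ in Eq. (11) gives

$$\nu(I-1)\to\frac{R\chi_H-\chi_L}{(\rho_L+R\rho_H)^2},$$

which changes sign at $R_s$. This proves Result 2.

### E. Consequences

The steady states fall into three regimes.

| Range | Uniform state | Hill with vapour |
|---|---|---|
| $R<R_s$ | unstable on large rings | exists on large rings |
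| $R_s\le R<R_c$ | linearly stable | exists on large rings |
| $R\ge R_c$ | the only steady state | absent |

The FPPS formulas of [4] are Eq. (7) with $q_*$ set to zero. In fact $q_*$ is always positive. As $R\uparrow R_c$, it rises to $\rho_L$. The hill therefore disappears by losing its width while its slope stays finite. In the earlier picture it kept its width and lost its slope.

The vapour can be very dilute. Let $\nu\to0$ at fixed $R<R_0$. Then $I$ tends to a value below 1 at each fixed point of the tie line, so $q_*\to0$. Eq. (13) now gives

$$\ln\frac1{q_*}\simeq\frac{a}{b'}\left(\frac{R_0}{R}-1\right).\tag{22}$$

For the ratios in the FPPS simulations of [4], namely $\nu=1$, $R=1/4$ and $R_0=2$, the upper bound in Eq. (13) gives $q_*<0.002$. This is consistent with the nearly pure cluster seen there.

The vapour is not always negligible. For $b'=-b=a$ the integral is elementary:

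$$I(p,q)=(p+q)\left[\frac p{1-q}+\frac{1-p-q}{(1-q)^2}\ln\frac1q\right].$$

At $\rho_H=\rho_L=1/3$, this places $q_*$ between $0.08$ and $0.1$.

Finally, $I\to\infty$ as $\rho_L\to0$ at fixed $\rho_H$, by Eq. (13). Vacancies can therefore remove the ordered state even when the aligned bias is the stronger one. That range of biases, $b+b'>0$, is called FPPS-I in [5].

## V. Absence of VIPS ordering

Since $R_c<R_0$, Result 1(i) excludes non-uniform steady states of Eq. (3) from the whole VIPS region. The reason is the constancy of $K$. A mixture of $L$ and $H$ has $K=1$, while a mixture of $H$ and vacancies has $K=0$. Such domains can rise at the same speed, as found in [4]. They cannot be joined by a profile with zero particle currents.

The obstruction persists at finite bias.

**Result 3.** Let $0<a<\frac12$ and $R\ge R_0$. For every $N$, the only steady state of lattice mean field theory with zero particle currents is the uniform one.

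A mirror symmetric steady state has zero currents, because a current is constant in space and odd under reflection. Result 3 thus covers profiles with the symmetry of those in [4]. It includes their VIPS parameters $a=0.4$, $b=-0.4$, $b'=0.18$, $\rho_H=\rho_L=1/3$.

*Proof.* Setting the factorized currents to zero gives $(P_j,Q_j)=(P(y_j),Q(y_j))$, where

$$y_{j+1}-y_j=\ln\frac{1+2am_{j+1/2}}{1-2am_{j+1/2}}.$$

Hence the mean bias at site $j$ is $f_j=aF(y_j)$, and it lies in $(0,\frac12]$. Let $V$ be the common velocity of all sites, and write $m_\pm=m_{j\pm1/2}$.

Suppose $y_j$ is not constant. Choose a site of maximal $y_j$ with $m_->0\ge m_+$. There Eq. (2) gives

$$V-f_j=-\tfrac12(m_-+|m_+|)+f_j\,m_-|m_+|<0 .$$

At a site of minimal $y_j$ we have $m_-\le0\le m_+$, and so $V\ge f_j$. Therefore $F(y_{\min})<F(y_{\max})$.

By property (F), $F(y_j)<\nu$ at every site. Averaging over the ring gives $\nu\rho_L+\gamma\rho_H<\nu$. This says $R<R_0$, a contradiction. ∎

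When the particles are fast, we can also exclude time dependent order and identify the stationary measure.

**Result 4.** Fix $\nu,\gamma,\ell$ and the densities, with $R\ge R_0$. There is a finite $\kappa_0$ such that for $\kappa\ge\kappa_0$, every solution of Eq. (3) in the physical range tends to the uniform state. For such $\kappa$, the coarse grained densities and slope in the stationary measure of the scaled stochastic model converge in probability to $(\rho_H,\rho_L,0)$ as $N\to\infty$.

The proof is in Appendix B. In particular, an aligned bias does not always produce long range order.

## VI. Conclusions

We have determined exactly when the scaled LHV model, with one aligned and one reverse bias, has an ordered steady state. The condition is $I(\rho_H,\rho_L)<1$. It confirms the observation of [4] that a weaker aligned bias can sustain a hill, since $R_c>R_s=1$ for $\rho_H=\rho_L$. It replaces the line $(1-\rho_L)b'+\rho_Hb=0$ by a curve that depends on $a$, and it shows that the hill coexists with a vapour. Beyond this curve only the uniform steady state remains.

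Our results have three limits.

- We have not proved that the hill is dynamically stable, or decided which state the noise selects for $R_s\le R<R_c$.
- Drifting or oscillating solutions are excluded only under the conditions of Result 4, where $\kappa_0$ may depend on $\ell$.
- We have not solved the stochastic model at fixed biases of order one, where the simulations of [4,5] were performed. Result 3 shows that the plateau seen there is not a symmetric mean field steady state. Whether correlations sustain it as $N\to\infty$ remains open.

## Appendix A: Existence and shape of the hill

**Proof of Result 1(ii).** Take $c$ near $1/R_0$, and base densities $(p,q)=(c\epsilon,1-\epsilon)$ with $\epsilon$ near $\epsilon_*(c)$. By Eq. (12), $F'(0)<0$ and $F_0<\nu$. So $F_0-F$ is positive on an interval $(0,y_c)$ and negative beyond it.

Suppose $0<y_-<y_c<y_+$ satisfy

$$\int_{y_-}^{y_+}(F_0-F)W\,dy=0 .\tag{A1}$$

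Then

$$y_x^2=\frac1{W(y)}\int_{y_-}^{y}(F_0-F)W=\frac1{W(y)}\int_y^{y_+}(F-F_0)W\tag{A2}$$

is positive between $y_-$ and $y_+$, with simple zeros at the ends. It defines a periodic solution of Eq. (10) with $v=F_0$. Eq. (15) shows that $|y_x|<1$.

As $y_-\to0$ and $y_+\to\infty$, the left side of Eq. (A1) tends to $I-1$, together with its first derivatives in $(c,\epsilon)$. The convergence is locally uniform. Since $\partial_\epsilon I>0$, Eq. (A1) has a unique root $\epsilon$ near $\epsilon_*(c)$. This root is continuous in $(c,y_-,y_+)$ and tends to $\epsilon_*(c)$.

Evaluate $k^2=-F'(0)/2$ and $m_*^2=1-F_0/\nu$ at $\epsilon_*(c)$. For positive $\phi_1,\phi_2$ choose

$$y_-=e^{-k\phi_1\ell/2},\qquad y_+=m_*\phi_2\ell/2 .$$

Fix a small $\eta>0$ and split one period into three parts. Below, $o(1)$ refers to $\ell\to\infty$.

1. For $y<\eta$, the first form of Eq. (A2) gives $y_x^2=k^2(y^2-y_-^2)[1+O(\eta)+o(1)]$. This part has length $\phi_1\ell\,[1+O(\eta)+o(1)]$. Its densities are within $O(\eta)$ of $(p,q)$.
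2. For $\eta\le y\le1/\eta$, Eq. (21) bounds $y_x^2$ away from zero. This part has bounded length.
3. For $y>1/\eta$, we have $F=\nu+O(\eta)$. The second form gives $y_x^2=m_*^2(1-e^{-\nu(y_+-y)})[1+O(\eta)+o(1)]$. This part has length $\phi_2\ell\,[1+O(\eta)+o(1)]$. Its densities are within $O(\eta)$ of $(0,1)$.

Let $\Psi_\ell(c,\phi_1,\phi_2)$ be the vector of the integrals of $1$, $P$ and $1-Q$ over one period, divided by $\ell$. It is continuous. Taking $\ell\to\infty$ and then $\eta\to0$ shows that, locally uniformly,

$$\Psi_\ell\to\Psi=\big(\phi_1+\phi_2,\ \phi_1c\,\epsilon_*(c),\ \phi_1\epsilon_*(c)\big).$$

We need $\Psi_\ell=(1,\rho_H,1-\rho_L)$. Put $q_*=1-\epsilon_*(1/R_0)$. The Lemma and $I(\rho_H,\rho_L)<1$ give $q_*<\rho_L$, so $\phi$ in Eq. (7) lies in $(0,1)$. The map $\Psi$ takes the required value at $z_0=(1/R_0,\,1-\phi,\,\phi)$ and has a continuous inverse nearby.

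For large $\ell$, the map $z\mapsto z_0+z-\Psi^{-1}(\Psi_\ell(z))$ sends any given small closed ball around $z_0$ into itself. By Brouwer's theorem it has a fixed point. That point gives a steady state with exactly the prescribed length and densities, and the fixed points can be chosen to tend to $z_0$. Finally, $1-F_0/\nu=\epsilon_*(1-R/R_0)$, which is the slope in Eq. (7). ∎

**Proof of Result 1(iii).** In each steady state, put the origin of $y$ at the point $\epsilon_1$ of Sec. IV C. By Eq. (20), the base densities stay in a compact subset of the open density triangle. By Eq. (14), $0<v<\nu$. It is enough to treat subsequences along which $F$ and $v$ converge.

The vacancy density decays as $|y|\to\infty$ and has a fixed positive mean. So a fixed fraction of each period is spent in a bounded range of $y$. The period diverges, because $|y_x|<1$. Suitable translates therefore converge to a bounded monotone solution of Eq. (10) on the line.

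This solution tends to a fixed point $y_1$ with $F(y_1)=v$. Hence our orbits come arbitrarily close to $(y,y_x)=(y_1,0)$. If $F'(y_1)>0$, this point is a centre and nearby orbits are small, contrary to assumption. Thus $F'(y_1)\le0$, and $F$ is strictly decreasing with $F>v$ below $y_1$. Eq. (14) then forces $y_-\to y_1$, and so $y_+\to\infty$.

Evaluate Eq. (15) at $y_-$, where $u=1$. In the limit it gives $I(P(y_1),Q(y_1))=1$. Shift $y_1$ to zero. Then Eq. (15) gives $y_x^2\to1-U(y)$. This is positive for $y>0$ by Eq. (21), and it tends to $1-F_0/\nu$ at large $y$.

Apart from a vanishing fraction of the ring, the state is therefore either flat with the densities at $y_1$, or pure $L$ with squared slope $1-F_0/\nu$. The mean densities are a mixture of these two compositions, so the flat one lies on the tie line $c=1/R_0$. The Lemma identifies it uniquely, and Eq. (7) follows. ∎

## Appendix B: Relaxation for fast particles

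Call a solution of Eq. (3) *complete* if it exists for all real $t$, stays in the physical range, and has the prescribed mean densities. Each of $P,Q,m$ solves a heat equation with a bounded flux. Duhamel's formula gives Hölder bounds, independent of $\kappa$, for $m$ in $(x,t)$ and for $P,Q$ in $(x,\kappa t)$. At fixed $\kappa$, the solutions are smooth by parabolic regularity.

By compactness, every long time limit of a solution is complete. Every hydrodynamic limit of the stationary process is also supported on complete solutions. It therefore suffices to prove that for large $\kappa$, the only complete solution is uniform.

**Solutions that stay near the uniform state.** We have $S>0$, since $R\ge R_0>R_s$. Suppose a complete solution stays within $\eta$ of the uniform state, in the supremum norm, for all $t$. Put $g=\nu(Q-\rho_L)+\gamma(P-\rho_H)$. Then

$$g_t=\kappa\,\partial_x(g_x+Sm+r_1),\qquad m_t=\partial_x(m_x+\tfrac12g+r_2),$$

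where $|r_1|,|r_2|\le C\eta|m|$. For $E=\int[m^2+g^2/(2\kappa S)]\,dx$, the cross terms cancel:

$$\tfrac12\dot E=-\int(m_x^2+m_xr_2)\,dx-\frac1{2S}\int(g_x^2+g_xr_1)\,dx .$$

Both $m$ and $g$ have zero mean. For a small $\eta$ independent of $\kappa\ge1$, Poincaré's inequality gives $\dot E\le-C'E$ with $C'>0$.

Since $E$ is bounded as $t\to-\infty$, it vanishes identically. So $m=0$. Then $P$ and $Q$ are bounded solutions of the heat equation for all real times, and are constant.

**The limit of fast particles.** Suppose non-uniform complete solutions exist for a sequence $\kappa_n\to\infty$. By the previous step, we may shift time so that each is at distance more than $\eta$ from the uniform state at $t=0$. Along a subsequence, $m_n\to m$ locally uniformly.

Fix $t_0$. Any limit of $P_n(x,t_0+s/\kappa_n)$ solves

$$P_s=\partial_x[P_x+P(1-P)\,m(x,t_0)]$$

for all real $s$. Let $\hat P$ be the unique Fermi profile of $y(\cdot,t_0)$ with mean $\rho_H$. The relative entropy

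$$\mathcal H=\int\left[P\ln\frac P{\hat P}+(1-P)\ln\frac{1-P}{1-\hat P}\right]dx$$

is bounded and satisfies

$$\frac{d\mathcal H}{ds}=-\int\frac{[P_x+P(1-P)m]^2}{P(1-P)}\,dx .$$

The dissipation is thus integrable in $s$. Along some sequences $s\to\pm\infty$ it tends to zero, and along them $P\to\hat P$. So the monotone function $\mathcal H$ vanishes at both ends, and $P\equiv\hat P$. The same argument applies to $Q$.

The limiting landscape is therefore a classical solution, for all real $t$, of

$$y_t=y_{xx}+\tfrac12(1-y_x^2)F(y;t).$$

Here $F$ is built from the Fermi profiles with means $\rho_H$ and $\rho_L$. Its spatial mean is $\nu\rho_L+\gamma\rho_H\ge\nu$.

If $y$ is not flat, then $F(y_{\max})<F(y_{\min})$. Otherwise property (F) would give $F<\nu$ everywhere, contradicting the value of the mean. By the maximum principle, the range $\Delta=y_{\max}-y_{\min}$ obeys

$$\dot\Delta\le\tfrac12\,[F(y_{\max})-F(y_{\min})]$$

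for almost every $t$.

Suppose $\Delta(0)>0$. Profiles with $|y_x|\le1$ and $\Delta\ge\Delta(0)$ form a compact set, up to vertical shifts. On this set the right side is at most a negative constant. Then $\Delta$ grows without bound as $t\to-\infty$, contradicting $\Delta\le\ell/2$.

Hence $y$ is flat at $t=0$, and its Fermi profiles are uniform. This contradicts the distance $\eta$ and proves Result 4. ∎
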